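# The N=2 super $W_{n+1}$ algebra and its three Boussinesq hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N=2$ super Boussinesq equation, and its analogue on every $N=2$ super $W_{n+1}$ algebra with $n\ge2$, contains one free parameter. We prove that outside three values of this parameter there is no higher local symmetry or conservation law of any order. At the three values we show that the known Lax operators give all neutral local conservation laws. We also classify the local first Hamiltonian structures. Two of the three hierarchies have exactly one, and the hierarchy containing the ordinary Boussinesq equation has none.

## 1 Introduction

The ordinary Boussinesq equation is the flow
$$L_t=[(L^{2/3})_+,L],\qquad L=\partial^3+u\partial+v. \tag{1.1}$$
It has two compatible Hamiltonian structures, the second being the classical $W_3$ algebra [1]. Its $N=2$ extension, due to Ivanov and Krivonos [2], is generated on the super $W_3$ algebra with central charge $c$ by
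$$H=\int (T+\alpha J^2), \tag{1.2}$$
where $J$ and $T$ are the supercurrents of spins 1 and 2. Supersymmetry leaves $\alpha$ free.

Popowicz [3] found a first Hamiltonian structure for $\alpha=-16/c$ and a Lax operator for $\alpha=-4/c$. He left the bi-Hamiltonian formulation of the latter case for later work. Bellucci, Ivanov, Krivonos and Pichugin [4] obtained similar results. They and Yung [5] also computed the conservation laws up to weight six, which singled out $\alpha c=20,-16,-4$. Yung and Warner [6] made the corresponding computation for super $W_4$. They conjectured that every algebra of the series carries three hierarchies, and that one of the $W_4$ hierarchies lacks all weights divisible by four.

Three hierarchies have since been constructed for every rank. Delduc and Gallot [7] described two families, one going back to Inami and Kanno [8] and the other bi-Hamiltonian. The third family, anticipated in [9], was found by Krivonos and Sorin [10] and put in Hamiltonian form in [11]. As far as we know, the converse statement has rested on computations at low rank and low weight.

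Here we prove the converse for all ranks and all weights. The super $W_{n+1}$ algebra has generators $u_1,\dots,u_n$ of weights $1,\dots,n$, and (1.2) generalizes to
$$H_g=\int\Big(u_2+\frac{g-1}{2}\,u_1^2\Big),\qquad g\in\mathbb C,\quad n\ge2. \tag{1.3}$$
For $n=2$ the substitutions of [3] give $u_1=24J/c$ and $u_2=-8T/c+128J^2/c^2$ plus derivatives, so that $\alpha c=20-36g$. The outcome is as follows.

| $g$ | $\alpha c$ for $n=2$ | neutral local conservation laws | local first structure |
|---|---|---|---|
| $0$ | $20$ | one of each weight $m\ge1$ | unique |
| $2/n$ | $-16$ | one of each weight $m\ge1$ | unique |
| $2/(n+1)$ | $-4$ | one of each weight not divisible by $n+1$ | none |
| any other | any other | only $\int u_1$ and $H_g$ | none |

The existence of the conservation laws in the first three rows, and of the first structure in the second row, is known. Our contribution consists of the completeness, uniqueness and nonexistence statements, together with the first structure at $g=0$. That structure was sought without success in [4] and does not appear in [11].

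The method is to restrict the flow to chiral superfields and to study small waves on a slowly varying background. Chiral restrictions were used in [12] to construct solutions. The compatibility condition we meet is the one Kamchatnov calls asymptotic integrability [13]. We turn it into an exact obstruction by means of Tsarev's relations [14] and the symbolic method, as used in [15].

## 2 The Hamiltonian structures of the super Boussinesq flows

We use $D=\partial_\theta+\frac12\bar\theta\partial$ and $\bar D=\partial_{\bar\theta}+\frac12\theta\partial$, so that $D^2=\bar D^2=0$ and $\{D,\bar D\}=\partial$. The sign $\int$ denotes the superspace integral.

An expression is *local* if it is a polynomial with constant coefficients in the even superfields $u_i$ and their $D$, $\bar D$ and $x$ derivatives. The weights of $u_i,\partial,D,\bar D$ are $i,1,\frac12,\frac12$, and their charges are $0,0,1,-1$. *Neutral* means of charge zero. A conservation law is the conserved integral of a local density without constant term. Our equations are homogeneous, so each weight and charge can be treated separately.

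We call $g=0,\ 2/n,\ 2/(n+1)$ the *special* values.

**The algebra and the flow.** We take the following facts from [7]. Let $X,Y$ be pseudodifferential operators in $\partial$ with superfield coefficients, and let $(DX)$ mean that $D$ acts on the coefficients. Then
$$DX\bar D\cdot DY\bar D=D\big(X\partial Y+(DX)(\bar DY)\big)\bar D .$$
One puts $(DX\bar D)_+=DX_+\bar D$ and $\operatorname{res}DX\bar D=\operatorname{res}X$. The residue of a commutator has the form $D\bar\chi+\bar D\chi$ with local $\chi,\bar\chi$, so $\operatorname{Tr}=\int\operatorname{res}$ is a trace. Let
$$L=DB\bar D,\qquad B=\partial^n+u_1\partial^{n-1}+\dots+u_n,\qquad u_0=1 .$$
For a covector $(f_i)$ put $Z=\sum_i\partial^{i-n-1}f_i$, solve $Y\partial+(\bar DDY)=Z$ recursively, and set $\hat Y=DY\bar D$. The super $W_{n+1}$ algebra is the local Hamiltonian operator $P$ that sends $(f_i)$ to
$$\delta L=(L\hat Y)_+L-L(\hat YL)_++(D\bar\chi)L+L(\bar D\chi),\qquad \operatorname{res}[L,\hat Y]=D\bar\chi+\bar D\chi. \tag{2.1}$$
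We write $G_H=P\,\delta H/\delta u$ for the flow of $H$. The functional $\frac{n+1}{m}\operatorname{Tr}L^{m/(n+1)}$ generates $L_t=[(L^{m/(n+1)})_+,L]$.

When only $f_1=f$ is nonzero, $\operatorname{res}[L,\hat Y]=(n+1)f_x$, and (2.1) becomes
$$\delta_fB=f\partial B-B\partial f+(Df)(\bar DB)-(DB)(\bar Df)+(n+1)\big((D\bar Df)B+B(\bar DDf)\big). \tag{2.2}$$
All products here are operator products.

For $g=2/(n+1)$ we have $H_g=\frac{n+1}2\operatorname{Tr}L^{2/(n+1)}$ and $(L^{2/(n+1)})_+=D(\partial+gu_1)\bar D$. Changing $g$ adds a multiple of $\delta_{u_1}$. With $h=(n+1)g-2$, the flow $K$ of $H_g$ is therefore
$$B_t=[\partial^2,B]+g\big(u_1\partial B-B\partial u_1+(Du_1)(\bar DB)-(DB)(\bar Du_1)\big)+h\big((D\bar Du_1)B+B(\bar DDu_1)\big). \tag{2.3}$$

A *symmetry* is an even or odd derivation of the local expressions that commutes with $\partial$ and $K$. It is *covariant* if it also (anti)commutes with $D$ and $\bar D$. We write $G_*$ for the linearization of $G$.

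An *invariant operator* is a neutral, skew-adjoint matrix differential operator $\tilde P$ with local coefficients such that
$$K(\tilde P)=K_*\tilde P+\tilde PK_*^\dagger . \tag{2.4}$$
Every Hamiltonian structure of $K$ satisfies (2.4). We say that $\tilde P$ has degree $d$ if $\tilde P_{ij}$ has weight $i+j+d$. Thus $P$ has degree 0. A *first structure* has negative degree, so that its Hamiltonian has weight above two.

In this section we prove the following.

**(A)** *If $g$ is not special, every invariant operator is a multiple of $P$. If $g=2/(n+1)$, there is no nonzero invariant operator of negative degree. If $g=0$ or $g=2/n$, there is exactly one up to a factor. It has degree $-1$ or $-n$ respectively, and it is a Hamiltonian structure of (2.3) compatible with $P$.*

**The chiral reduction.** Impose $Du_i=0$. In a neutral monomial each factor $\partial^a\bar Du_i$ is accompanied by a factor $\partial^bDu_j$, and $D\bar Du_i=u_{i,x}$. Hence neutral expressions become ordinary differential polynomials. Likewise, neutral operators acting on chiral superfields become ordinary differential operators. This reduction respects products and commutators, and it turns (2.3) into
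$$B_t=(\partial^2+gu_1\partial+hu_{1,x})B-B(\partial^2+g\partial u_1). \tag{2.5}$$
The antichiral reduction $\bar Du_i=0$ gives the same system after $B\to(-1)^nB^\dagger$, $t\to-t$.

Every constant $u$ is a stationary solution. There a neutral operator has the form $O=a(\partial)+b(\partial)D\bar D$. It is determined by its symbols $O^+(k)=a+kb$ and $O^-(k)=a$ on chiral and antichiral waves $e^{kx}$. Since $(D\bar D)^\dagger=-\bar DD$,
$$(O^\dagger)^+(k)=O^-(-k)^T . \tag{2.6}$$

In the chiral reduction of (2.1) we have $Z=Y\partial$, and $\chi=0$ because $\chi$ has charge 1. What remains is
$$\delta B=(B\partial Z)_+B-B\partial(ZB)_+-\operatorname{res}(ZB)\,B . \tag{2.7}$$
Terms of $Z$ below $\partial^{-n}$ do not contribute.

Let $B$ be constant, with roots $y_i$, and take $Z=e^{kx}a(\partial)B^{-1}$ with $\deg a<n$. The coefficients of $a$ are related to the $f_i$ by a unimodular triangular matrix. Applying (2.7) to $e^{y_ix}$ gives $-(y_i+k)B(y_i+k)a(y_i)e^{(y_i+k)x}$. Consequently
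$$\det P^+=\pm B(-k)\,\Delta,\qquad \Delta=\prod_{i,j=1}^n(k+y_i-y_j). \tag{2.8}$$

**The dispersion law.** Let $M=K_*^+$. Insert $\delta B=e^{kx}b(\partial)$, with $b(q)=b_1q^{n-1}+\dots+b_n$, into the linearization of (2.5), and put $p=q+k$. We find
$$Mb=k(p+q+gu_1)\,b-2kb_1C,\qquad C=\frac g2\,\frac{pB(p)-qB(q)}{k}-\frac h2B(q).$$
At fixed $k$ the polynomial $C$ is monic of degree $n$ in $q$. So $M$ is multiplication by
$$\omega=p^2-q^2+gu_1(p-q) \tag{2.9}$$
modulo $C$. Any matrix commuting with $M$ is also multiplication by a polynomial in $q$ of degree below $n$, namely by the image of $1$. We regard this polynomial as a function on the hypersurface $\Sigma=\{C=0\}$ in the space of $(p,q,u)$.

For $g=0$ the equation of $\Sigma$ is $B(q)=0$. For $g\ne0$ put $\nu=2/g$ and $s=n+1-\nu$. Then
$$\nu kC=pB(p)-\eta B(q),\qquad \eta=sp+(1-s)q . \tag{2.10}$$
The values $g=2/(n+1)$ and $g=2/n$ correspond to $s=0$ and $s=1$. The coefficient of $u_n$ in $C$ is $1-ng/2$, so $\Sigma$ is irreducible unless $s=1$. For $s=1$ it has two irreducible components, $\Sigma'=\{p=0\}$ and $\Sigma''=\{(B(p)-B(q))/k=0\}$.

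At $k=0$ the polynomial $C$ becomes $C_0=\sum_i(1-ig/2)u_iq^{n-i}$. At most one coefficient is missing, so its roots $\mu_j$ are simple for generic $u$. In particular $M$ generically has simple spectrum, and $(k,u)$ are local coordinates on the sheets of $\Sigma$.

The first-order part of (2.5) is $u_t=Au_x$ with $A=M_k(0,u)$. The eigenvalues of $A$ and its eigenvector fields $e_j$ are
$$v_j=2\mu_j+gu_1,\qquad e_j\big(B(\zeta)\big)=\frac{C_0(\zeta)}{\zeta-\mu_j}. \tag{2.11}$$

For generic $u$ no branch of $\omega$ is affine in $k$, unless $(n,g)=(2,1)$. Indeed, an affine branch would be a line $p+q=\text{const}$ in the curve $C=0$. This is impossible for $g=0$. For $g\neq0$ the leading term of (2.10) forces $s=0$ or $s=1$. The roots of $\zeta B(\zeta)$, respectively of $B(\zeta)$, must then be centrally symmetric, which is not generic for three or more roots.

We call $(n,g)=(2,1)$ the *exceptional case*. There $\omega=0$ on $\Sigma''$.

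**Constant backgrounds suffice.** We shall repeatedly use the following principle.

**(U)** *A covariant symmetry $G$ that vanishes, together with its linearization, at all constant $u$ is zero. An invariant operator $\tilde P$ that vanishes at all constant $u$ is zero. In the exceptional case we assume that $G$ is neutral and that $\tilde P$ has negative degree.*

To prove it, expand about a generic constant $u$. The lowest term $G_l$ of $G$, of degree $l\ge2$ in the fields, commutes with the linear part of $K$. Evaluate its multilinear form on $l$ eigenwaves and project on an eigenwave. The result is annihilated by a factor
$$\omega(k_1+\dots+k_l)-\omega_1(k_1)-\dots-\omega_l(k_l), \tag{2.12}$$
where each frequency is a branch of the chiral or antichiral dispersion law. The derivative $\partial_{k_1}\partial_{k_2}$ of (2.12) is $\omega_{kk}\not\equiv0$, so $G_l=0$. For $\tilde P$ the argument is the same, with the covector as one of the waves.

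In the exceptional case put $u=u_1$ and $W=u_2-D\bar Du_1$. Then (2.3) reads
$$u_t=2W_x,\qquad W_t=\mathcal L_0W+D(u\bar DW)+\bar D(uDW),\qquad \mathcal L_0=[\bar D,D]\partial . \tag{2.13}$$
Expand about zero. The frequencies are $0$ and $\pm k^2$, and the waves of zero frequency are those with $W=0$. By (2.12), $G_l(W)=0$, and $G_l$ is determined by $f=G_l(u)|_{W=0}$.

Now take the $W$ component of $[K,G]=0$ in degree $l+1$. Its part without $W$ shows that $G_{l+1}(W)$ vanishes at $W=0$. Write $\mathcal GW$ for the part of $G_{l+1}(W)$ linear in $W$. Then
$$D(f\bar DW)+\bar D(fDW)=\mathcal G\mathcal L_0W-\mathcal L_0\mathcal GW .$$
Let the $u$-waves have total wave number $k\neq0$, and let $W$ be chiral with wave number $-k/2$. The left side is chiral, while the chiral part of the right side vanishes. Hence $fW_x+(Df)(\bar DW)=0$. The values of $W_x$ and $\bar DW$ at a point are arbitrary, so $f=0$.

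For $\tilde P$, the factor (2.12) removes the $W$ row of the lowest term, and skew-adjointness removes its $W$ column. The remaining entry has weight at most 1 and depends on the fields, so it is multiplication by a multiple of $u$. Being skew, it vanishes. This proves (U).

**Waves on a slowly varying background.** Let $G$ be a neutral covariant symmetry. In the chiral reduction we have
$$K(G_*)-G(K_*)=[K_*,G_*]. \tag{2.14}$$
Grade symbols by the number of $x$-derivatives of $u$, and write
$$K_*=M+M_1+\cdots,\qquad G_*=N+N_1+\cdots,\qquad G=G^0(u)+\hat Au_x+\cdots .$$
The terms of (2.14) without derivatives give
$$-G^0(M)=[M,N]. \tag{2.15}$$

Suppose that $G^0=0$. Then $N$ is multiplication by a polynomial $\Omega$, and $\Omega=0$ at $k=0$. The matrix $\hat A=N_k(0,u)$ commutes with $A$, so $\hat Ae_j=V_je_j$ for some functions $V_j(u)$. The terms of (2.14) with one derivative, taken at $u_x=e_j$, give
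$$v_j\,e_j(N)-V_j\,e_j(M)=[M,N_1]+[M_1,N]+M_k\,e_j(N)-N_k\,e_j(M).$$

Take the diagonal part in an eigenbasis of $M$. The two commutators drop out. Derivatives of the basis contribute the diagonal of $[a,\omega][b,\Omega]-[a,\Omega][b,\omega]$, where $a,b$ are connection matrices and $\omega,\Omega$ are diagonal. This diagonal vanishes term by term. We are left with
$$(v_j-\omega_k)\,e_j\Omega=(V_j-\Omega_k)\,e_j\omega .$$

On each sheet define a vector field by
$$X_j=e_j+\kappa_j\partial_k,\qquad X_j\omega=v_j\kappa_j . \tag{2.16}$$
This determines $\kappa_j$, because $\omega_k\not\equiv v_j$. On $\Sigma''$ in the exceptional case we use only the root $\mu_j=0$, for which $v_j=u_1\neq\omega_k$. Our equation becomes
$$X_j\Omega=V_j\kappa_j . \tag{2.17}$$

An invariant operator is treated in the same way. By (2.8), the reduction of $P$ is invertible among formal graded symbols that are rational in $(k,u)$. By (2.4), the reduction of $R=\tilde PP^{-1}$ obeys $K(R)=[K_*,R]$. This is (2.14) without its second term. So $\tilde P^+(P^+)^{-1}$ is multiplication by a rational function $\rho$ on $\Sigma$, of weight $d$, and
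$$X_j\rho=0 . \tag{2.18}$$
By (2.6), skew-adjointness and (U), the function $\rho$ determines $\tilde P$ in all cases covered by (A).

**The obstruction.** For $g=0$ the field $X_j$ is $-\partial/\partial y_j$ at fixed $p$.

For $g\ne0$ put $\ell(\zeta)=\log(\zeta^{1-s}B(\zeta))$, so that $\ell'=\nu C_0/(\zeta B)$. Since $e_ju_1=1$, condition (2.16) says that
$$(p-\mu_j)X_jp+\frac p\nu=(q-\mu_j)X_jq+\frac q\nu . \tag{2.19}$$
Call the common value $\sigma_j$. Then (2.11) gives
$$X_j\ell(p)=\frac{\ell'(p)\sigma_j}{p-\mu_j},\qquad X_j\ell(q)=\frac{\ell'(q)\sigma_j}{q-\mu_j}. \tag{2.20}$$
For $s=0$ and $s=1$ the field with $\sigma_j=0$ is tangent to $\Sigma$, and hence equals $X_j$. At the special values the $X_j$ therefore have a common first integral:
$$z=p\quad(g=0),\qquad z=B(q)\quad(s=1),\qquad z=qB(q)\quad(s=0). \tag{2.21}$$

We now show that *if $g$ is not special, the $X_j$ do not span an integrable distribution*.

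By (2.10), $\ell(p)-\ell(q)=\log\big(\eta/(p^sq^{1-s})\big)$ on $\Sigma$. Differentiating gives
$$X_j\ell(p)-X_j\ell(q)=s(1-s)\frac k\eta\Big(\frac{X_jp}p-\frac{X_jq}q\Big). \tag{2.22}$$
Work near a generic point of the hypersurface $\Gamma\subset\Sigma$ given by $p=y_1$, $q=y_2$. There $u$ and $\epsilon=e^{\ell(p)}$ are coordinates, and $\Gamma$ is $\epsilon=0$. The functions $1/\ell'(p)$ and $r=\ell'(q)/\ell'(p)$ are regular. On $\Gamma$ the first vanishes, and
$$r=\frac{\eta B'(q)}{pB'(p)} .$$

By (2.19) and (2.20), equation (2.22) is a linear equation with regular coefficients for $\tau_j=X_j\ell(p)$. On $\Gamma$ it reads
$$\tau_j\Big(1-r\,\frac{p-\mu_j}{q-\mu_j}\Big)=\frac{s(1-s)k^2}{\nu\eta\,(p-\mu_j)(q-\mu_j)} .$$
With $w=(q-rp)/(1-r)$ its solution is
$$\tau_j|_\Gamma=\frac{s(1-s)k}{\nu\eta}\Big(\frac1{w-\mu_j}-\frac1{p-\mu_j}\Big). \tag{2.23}$$
The limit (2.25) below shows that $r\ne1$ and $w\neq\mu_j$ generically.

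Let $e^j$ be the coframe dual to $e_j$. Our distribution is the kernel of $d\epsilon-\epsilon\sum_j\tau_je^j$. If it were integrable, the Frobenius condition at first order in $\epsilon$ would make $\beta=\sum_j\tau_j|_\Gamma\,e^j$ closed. The form $\beta$ is invariant under the scaling field $E=\sum_iy_i\,\partial/\partial y_i$. By Cartan's formula, $\beta(E)$ would then be constant.

From $E(B)=nB-\zeta B'$ and (2.11) we obtain
$$\sum_j\frac{e^j(E)}{\zeta-\mu_j}=\frac{\nu^2}{\zeta\ell'(\zeta)}-\nu,\qquad\text{and hence}\qquad \beta(E)=\frac{\nu s(1-s)k}{\eta\,w\ell'(w)} . \tag{2.24}$$
Let $y_3,\dots,y_n\to\infty$. For $n=2$ no limit is needed. Then
$$r\to-\frac\eta p,\qquad w\to\frac{p(q+\eta)}{p+\eta},\qquad w\ell'(w)\to1-s+\frac w{w-p}+\frac w{w-q}=(1-s)\frac{q+2\eta}{\eta}. \tag{2.25}$$
It follows that
$$\beta(E)\to\frac{\nu s\,(p-q)}{2sp+(3-2s)q}.$$
This function vanishes at $p=q$ but not identically, so $\beta(E)$ is not constant. The distribution is therefore not integrable.

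The functions $R_j=\ell(\mu_j)$ satisfy $e_iR_j=0$ for $i\ne j$ and $e_jR_j\neq0$. They are thus local coordinates in which $A$ is diagonal. For non-special $g$ we rescale $X_j$, and $\kappa_j$ with it, so that $X_j=\partial_j+\kappa_j\partial_k$ with $\partial_j=\partial/\partial R_j$. We have proved that, for some pair $i\neq j$ and on some open part of $\Sigma$,
$$[X_i,X_j]=\gamma\,\partial_k,\qquad\gamma\ne0 . \tag{2.26}$$

**The possible operators.** If $g$ is not special, (2.18) and (2.26) make $\rho$ constant on an open set. Since $\Sigma$ is irreducible, $\rho$ is constant everywhere, and $\tilde P$ is a multiple of $P$.

Now let $g$ be special. On $\Sigma$, or on $\Sigma'$ when $s=1$, equation (2.18) makes $\rho$ a homogeneous function of the integral (2.21). So $\rho=\text{const}\cdot z^l$. The exponent is an integer, because $\rho$ is rational and $z$ has a simple zero along a divisor.

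For $s=1$ the same formula holds on $\Sigma''$. The field $X_j$ with $\mu_j=0$ generates the shift
$$(p,q,B(\zeta))\to(p-\lambda,\,q-\lambda,\,B(\zeta+\lambda)). \tag{2.27}$$
It preserves $\rho$ and $z$, and each of its orbits in $\Sigma''$ meets $\Sigma'$. The equations of $\Sigma'\cap\Sigma''$ do not involve $u_n$, and letting $u_n\to\infty$ shows that (2.8) is generically nonzero there. So $\rho$ is regular at a generic intersection point, and its values on the two components agree.

The determinant of multiplication by $z$ is a resultant with $C$. For $g\neq0$ we have $\nu kC|_{q=y_i}=(y_i+k)B(y_i+k)$, and for $s=0$ we have $\nu C|_{q=0}=B(k)$. If $\rho\ne0$, then up to a nonzero factor
$$\det\tilde P^+=\begin{cases}B(-k)^{l+1}\Delta,& g=0,\\ k^{-nl}\,(B(-k)\Delta)^{l+1},& s=1,\\ k^{-nl}\,(B(-k)\Delta)^{l+1}B(k)^l,& s=0.\end{cases} \tag{2.28}$$
Locality requires a polynomial. Hence $l\ge-1$ in the first two cases and $l\geq0$ in the third. This proves the uniqueness and nonexistence claims of (A).

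**The two first structures.** For $g=2/n$, Delduc and Gallot [7] show that the flow is Hamiltonian for the compatible operator $\partial P/\partial u_n$. This operator is local, has degree $-n$, and is nonzero by (2.8). For $n=2$ it is the structure of [3, 4].

For $g=0$ we use the Krivonos–Sorin operator $\mathcal K=\partial+\big(\bar D(B^{-1}(DB))\big)$. By [11, eqs. (2.30), (2.40)–(2.43)], there are local functionals $I_m$ of weight $m\geq1$, in involution, such that
$$\delta I_m=\int\operatorname{res}(\delta B\,\mathcal K^{m-1}B^{-1}),\qquad G_{I_m}(B)=(B\mathcal K^mB^{-1})_+B-B(\mathcal K^m)_+ . \tag{2.29}$$
The flow with $m=2$ is (2.3) at $g=0$.

Consider the ordinary Adler map, now with superfield coefficients:
$$P_1(Z)=(BZ)_+B-B(ZB)_+ . \tag{2.30}$$
Its skew-symmetry and Jacobi identity [1] are identities between differential polynomials modulo $\partial$. They therefore remain true for even superfields and the superspace integral. By (2.29), $G_{I_m}=P_1\,\delta I_{m+1}/\delta u$. So $P_1$ is a first structure of degree $-1$.

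For compatibility, note that the substitution $B(\partial)\to B(\partial+\lambda)$ changes the flow only by a multiple of $B_x$. It therefore carries $P$ to an invariant Hamiltonian operator $P(\lambda)$. This is polynomial in $\lambda$, and the coefficient of $\lambda^j$ has degree $-j$. By the uniqueness just proved, $P(\lambda)=P+a\lambda P_1$. Since (2.8) is not invariant under the substitution, $a\ne0$. This completes the proof of (A).

For the super Boussinesq equation with $\alpha=20/c$, in the variables $u=u_1$ and $v=u_2$, the result is
$$P_1=\begin{pmatrix}-2\partial&\partial^2-\partial u\\-\partial^2-u\partial&\ \partial^3+u\partial^2-\partial^2u-u\partial u+v\partial+\partial v\end{pmatrix},\qquad I_3=\int\Big(u\bar DDu-uv+\frac{u^3}3\Big).$$
Both $P_1\,\delta I_3$ and (2.3) give
$$u_t=(u_x-4\bar DDu+2v-u^2)_x,\qquad v_t=v_{xx}-2u_xv-2\bar DDu_{xx}-2u\bar DDu_x .$$
For $n=1$, formula (2.30) reduces up to sign to the first structure $\partial$ of the $a=4$ super KdV equation [16].

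## 3 The Lax operators and the conservation laws of the super Boussinesq flows

We now use the same equations to prove the following.

**(B)** *If $g$ is not special, (2.3) has no nonzero symmetry of weight above two, whatever its charge and whether or not it is covariant. Its conservation laws are spanned by $\int u_1$ and $H_g$. If $g$ is special, the neutral conservation laws of each integer weight $m\ge1$ form a space of dimension one, except that the dimension is zero when $g=2/(n+1)$ and $n+1$ divides $m$.*

**From conservation laws to symmetries.** If $H$ is conserved and has weight $m$, then $G_H$ is a covariant symmetry of weight $m$. For $f=x$, formula (2.2) is the dilation
$$\delta_xu_i=\big(x\partial+\tfrac12\theta\partial_\theta+\tfrac12\bar\theta\partial_{\bar\theta}+i\big)u_i .$$
The skew-symmetry of $P$ then gives, on compactly supported fields,
$$mH=-\int x\,G_H(u_1). \tag{3.1}$$
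So $G_H$ determines $H$.

Let $H$ be neutral. The expression (2.7) vanishes for constant $B$ and $Z$. Hence $G_H^0=0$, and (2.17) applies. Since $G_H$ preserves $P$, (2.6) gives
$$N(k)P^+(k)+P^+(k)N^-(-k)^T=0,$$
where $N^-$ is the antichiral symbol of $(G_H)_*$. If $\Omega=0$, both symbols vanish, and (U) and (3.1) give $H=0$. Thus *a neutral conservation law is determined by $\Omega$*.

**Non-special values: neutral covariant symmetries.** Write $\nu C=\sum_iu_iC^{(i)}$, where
$$C^{(i)}=p^{n-i}+p^{n-i-1}q+\dots+pq^{n-i-1}+(1-s)q^{n-i},\qquad C^{(n)}=1-s .$$

The curve $C=0$ is irreducible for generic $u$. To see this, note that $C^{(0)}$ and the linear form $C^{(n-1)}$ are algebraically independent. Otherwise $C^{(0)}=(p+(1-s)q)^n$, which requires both $n(1-s)=1$ and $(1-s)^{n-1}=1$. As $C^{(n)}$ is a nonzero constant, the $C^{(i)}$ define a morphism from the plane to $\mathbb P^n$ with two-dimensional image. By Bertini's theorem [17], the preimage of a generic hyperplane under such a morphism is irreducible.

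Let $G$ be a neutral covariant symmetry. By (2.15), $G^0$ preserves the eigenvalues of $M$. We have $\operatorname{tr}M=hku_1+\text{const}\cdot k^2$ with $h\ne0$, so $G^0(u_1)=0$. By (2.9), $G^0$ then preserves the roots $q$, and hence $C$. The $C^{(i)}$ are linearly independent, so $G^0=0$.

We may therefore use (2.17). For the pair $i,j$ of (2.26) it yields
$$\gamma\,\Omega_k=X_i(V_j\kappa_j)-X_j(V_i\kappa_i). \tag{3.2}$$
The first-order parts of $K$ and $G$ commute and are diagonal in the coordinates $R_j$. Comparing mixed derivatives gives Tsarev's relation
$$(v_i-v_j)\,\partial_iV_j=(V_i-V_j)\,\partial_iv_j .$$
So the right side of (3.2) equals $c_1V_i+c_2V_j$, with coefficients that do not depend on $G$. Taking $G=\partial$ and $G=K$ shows that
$$\gamma=c_1+c_2,\qquad \gamma\,\omega_k=c_1v_i+c_2v_j .$$

Define $a(u)$ and $b(u)$ by $V_i=a+bv_i$ and $V_j=a+bv_j$. Since $\gamma\neq0$, we obtain $\Omega_k=a+b\omega_k$. Thus, on an open part of $\Sigma$,
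$$\Omega=a(u)k+b(u)\omega+a_0(u). \tag{3.3}$$
Both sides have degree below $n$ in $q$ at fixed $k$, and the curve is irreducible. So (3.3) is a polynomial identity in $q$ and $k$.

Putting $k=0$ gives $a_0=0$. Hence $N=ak+bM$, and $V_l=a+bv_l$ for every $l$. Equation (2.17) now reduces to $k\,\partial_la+\omega\,\partial_lb=0$. As $\omega$ is not affine in $k$,
$$N=ak+bM\quad\text{with constant }a,b. \tag{3.4}$$

If $G$ has weight above two, homogeneity gives $N=0$. The antichiral reduction is equivalent to the chiral one, so $N^-=0$ as well. By (U), $G=0$.

**Non-special values: the other symmetries.** Let $G$ be covariant and of nonzero charge. It vanishes at constant $u$. Its linearization there vanishes too, unless the charge is $\pm1$. In that case the linearization is $N(\partial)D$ or $N(\partial)\bar D$, and $N(k)$ intertwines $K_*^+(k)$ and $K_*^-(k)$.

The eigenvalues of $K_*^-(k)$ are $-\omega(-k)$. A common eigenvalue for generic $k$ would therefore make the irreducible curve $C=0$ symmetric under $p\leftrightarrow q$. The leading form $C^{(0)}$ allows this only for $s=0$. So $N=0$, and $G=0$ by (U).

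Finally, let $G$ be any nonzero symmetry of weight above two. The operations $\operatorname{ad}D$ and $\operatorname{ad}\bar D$ preserve symmetries and raise the weight. They square to zero, and they anticommute because $[\partial,G]=0$. Hence one of
$$G,\qquad [D,G],\qquad[\bar D,G],\qquad[D,[\bar D,G]]$$
is a nonzero covariant symmetry of weight above two. We have just excluded this.

By (3.1), there is no conservation law of weight above two. The functionals of lower weight are spanned by $\int u_1$, $\int u_2$ and $\int u_1^2$. By (3.4), a conserved one of weight two has $\Omega=b\omega$, and so equals $bH_g$. This proves the first half of (B).

**Special values: the upper bound.** Let $H$ be a neutral conservation law of weight $m$.

For $g=0$, consider the sheet $q=y_1$. Equation (2.17) says that, at fixed $p$, the function $\Omega$ is independent of $y_2,\dots,y_n$, and that $\partial\Omega/\partial y_1$ is independent of $p$. Since $\Omega$ is homogeneous and vanishes at $p=q$, it is a multiple of $p^m-q^m$.

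For $s=1$, expand $\Omega$ on $\Sigma'$ at large $q$:
$$\Omega=\sum_{l\le m}c_l(u)\,\xi^l,\qquad \xi=B(q)^{1/n}.$$
Here $X_j\xi=0$, and $\kappa_j=q/(n(q-\mu_j))$ is bounded. So (2.17) makes $c_l$ constant for $l\ge1$. By homogeneity only $c_m$ survives among these.

If $c_m=0$, the polynomial $\Omega|_{\Sigma'}$ is bounded in $q$. It vanishes at $q=0$, so it is zero. Then all $V_j$ vanish, and on $\Sigma''$ the function $\Omega$ is constant along the orbits (2.27). These orbits meet $\Sigma'$, so $\Omega=0$ on $\Sigma''$ too. Thus the number $c_m$ determines $H$.

For $s=0$, the equation of $\Sigma$ is $pB(p)=qB(q)$ with the factor $k$ removed. Let $\Pi(p)$ be the sum of $\Omega$ over the $n$ values of $q$ at fixed $p$. It is a polynomial in $p$ and $u$. The corresponding sum of the values of $k$ is $\nu p+u_1$. Since every $X_j$ preserves $pB(p)$, summing (2.17) gives
$$X_j\Pi=V_jX_j(\nu p+u_1)=-\frac{V_j\mu_j}{p-\mu_j}. \tag{3.5}$$
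Expanding in $\xi=(pB(p))^{1/(n+1)}$ as before, we get $\Pi=c_m\xi^m+O(1/p)$ with constant $c_m$.

Suppose that $c_m=0$, or that $n+1$ divides $m$. Then $\Pi-c_m\xi^m$ is a polynomial tending to zero, so it vanishes. By (3.5), all $V_j$ vanish, and (2.17) gives $\Omega=\text{const}\cdot z^{m/(n+1)}$. At $k=0$ we have $\Omega=0$, while generically $z\ne0$. Hence $\Omega=0$.

In every case the dimension is at most the one stated in (B).

**Special values: the Lax operators.** It remains to check that the known Lax operators attain these bounds. Total derivatives vanish on constant fields, so it suffices to show that each density is nonzero there.

For $g=0$ the conservation laws are the $I_m$ of (2.29). On constant fields their densities are $-\frac1m\sum_iy_i^m$.

For $g=2/(n+1)$ they are $\operatorname{Tr}L^{m/(n+1)}$, where $L$ generalizes the operator of [3]. On constant fields the density is the $\zeta^0$ term of $(\zeta B(\zeta))^{m/(n+1)}$ at infinity. It contains $\binom{m/(n+1)}{m}u_1^m$, which is nonzero when $n+1$ does not divide $m$.

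For $g=2/n$ the Lax operator is, up to transposition, the second one of [7]:
$$\tilde L=\bar D\partial^{-1}L\,\partial^{-1}D=\bar D\big(\partial^{-1}B+\partial^{-1}(\bar DDB)\partial^{-1}\big)D .$$
To verify this, write (2.3) as $L_t=Q_1L-LQ_2$, where
$$Q_1=D(\partial+gu_1)\bar D+h(D\bar Du_1),\qquad Q_2=D(\partial+gu_1)\bar D-h(\bar DDu_1).$$
Here $h=g$. With $Q=\bar D(\partial+gu_1)D$ we then have $Q_1D=DQ$ and $\bar DQ_2=Q\bar D$, and so $\tilde L_t=[Q,\tilde L]$.

The traces of $\tilde L^{m/n}$, defined with $D$ and $\bar D$ exchanged, are therefore conserved. On constant fields the density is the $\zeta^0$ term of $B(\zeta)^{m/n}$. It equals $u_n^{m/n}$ if $n$ divides $m$, and it contains $\binom{m/n}{m}u_1^m\neq0$ otherwise. This completes the proof of (B).

## 4 Conclusion

For every $n\ge2$, the flow of $H_g$ on the super $W_{n+1}$ algebra has a higher local symmetry or conservation law exactly when $g=0$, $2/n$ or $2/(n+1)$. A single such symmetry therefore implies infinitely many. This proves the conjecture of Yung and Warner for hierarchies that contain a Hamiltonian of the form (1.3), including their prediction of the missing weights. The three $W_4$ parameters $7/9,-5/9,-2/9$ of [6] are the values of $7/9-2g$ at our three points.

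The number three can be read from the dispersion curve
$$pB(p)=\big(sp+(1-s)q\big)B(q).$$
The variables $p$ and $q$ separate at $s=0$, $s=1$ and $s=\infty$, the last being $g=0$. Two of these hierarchies have a unique local first structure. The hierarchy with $s=0$ has none, which answers the question raised in [3] negatively as far as local first structures are concerned.

We have not classified hierarchies that contain no Hamiltonian (1.3). These include the hierarchies of the $N=2$ Virasoro subalgebra, which are also set aside in [6]. Nonlocal and odd structures, and local structures of positive degree at the special values, are likewise outside our results.
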